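\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\K{{\mathbb K}}\def\Qb{\overline{\mathbb Q}}
\def\V{{\mathcal V}}\def\A{{\mathcal A}}\def\ii{{\mathrm i}}\def\eps{\varepsilon}
\def\gr{\operatorname{gr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}
\title{Transcendence of almost all values of multiple zeta-functions with polynomial denominators at non-positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $P$ be an elliptic form in $n\ge3$ variables with algebraic coefficients. If $P$ is a product of linear forms, the values of $\sum_m m^\alpha P(m)^{-s}$ at non-positive integers are algebraic, a fact that goes back to Shintani. We prove the converse whenever $P$ has simple zeros on some coordinate line, and we settle the ternary case without this hypothesis. If such a form does not split and has no diagonal symmetry, then almost all the values that do not vanish by parity are transcendental. For $n\ge4$ and generic non-linear $P$ we obtain the same conclusion with a fixed numerator, with an exceptional set that is finite or has a power saving. This applies to the multiple zeta-functions of Essouabri and Matsumoto. The proofs rest on a Poisson-type formula for the conjugates of the values under linear functionals, and on Morse theory.

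\medskip\noindent{\small\bf Mathematics Subject Classifications: 11M32, 11J81, 11M41}

\section{Introduction}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$, and $\Qb$ is the field of algebraic numbers. A real form $P$ of degree $d\ge1$ in $x=(x_1,\dots,x_n)$ is {\it elliptic} if it is positive on $[0,\infty)^n\setminus\{0\}$. Mahler \cite{Ma} showed that, for such $P$ and any polynomial $Q$, the series
$$Z(P,Q;s)=\sum_{m\in\N^n}Q(m)P(m)^{-s}$$
continues meromorphically to $\C$ and is regular at $s=0,-1,-2,\dots$. Its values at these points control those of the multiple zeta-function
$$\zeta_n({\bf s};{\bf P})=\sum_{m\in\N^n}\ \prod_{j=1}^nP_j(m_1,\dots,m_j)^{-s_j}.$$
Indeed, let $P_n$ be an elliptic form. For $j<n$, suppose that on $[1,\infty)^j$ the polynomial $P_j$ is positive, tends to infinity, and has all $\partial^\alpha P_j/P_j$ bounded (Essouabri's condition $H_0S$). Then, by \cite[Section 8]{EM},
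\begin{equation}\label{link}
\zeta_n^{{\bf e}_n}(-{\bf N};{\bf P}):=\lim_{t\to0}\zeta_n(-{\bf N}+t{\bf e}_n;{\bf P})=Z\bigl(P_n,P_1^{N_1}\cdots P_{n-1}^{N_{n-1}};-N_n\bigr).
\end{equation}

Assume that all coefficients are algebraic. For products of linear forms the values are algebraic; this is the basis of Shintani's work \cite{Sh} on totally real fields. For other forms, formulas involving Bernoulli numbers and period integrals were given by Cassou-Nogu\`es \cite{CN}, Friedman and Pereira \cite{FP}, and Essouabri and Matsumoto \cite{EM}. Transcendental values have been found in special cases where the periods can be evaluated. For instance, Cassou-Nogu\`es expressed $Z(x_1^3+\dots+x_4^3,1;0)$ in terms of $\Gamma(1/3)^3$. This and further examples are in \cite[Sections 2 and 9]{EM} and \cite{EMR}. In \cite[Section 9]{EM} transcendence is expected to persist for general polynomials, and a general proof is described as difficult.

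The purpose of this paper is to show that {\it outside the linear case, transcendence is the rule}. In Section \ref{s2} we state a converse to Shintani's theorem and a density one result for an explicit class of forms (Theorem \ref{T1}, Corollary \ref{C1}). In Section \ref{s3} we fix the numerator, which covers \eqref{link} for generic $P_n$ (Theorem \ref{T2}, Corollary \ref{C2}).

There are two obstacles. The values involve periods of dimension up to $n-2$, and these are weighted by long sums of products of Bernoulli numbers which may cancel. They do cancel completely for products of linear forms. Strong theorems on the independence of periods have been announced very recently (see \cite{Xi} for an account). They do not address this cancellation, and we do not use them. Our only transcendence inputs are the Hermite--Lindemann theorem and, for a power saving, Baker's lower bound.

We apply to the values a linear functional $\lambda$ that kills $\Qb$ but not a certain logarithm. We know nothing about its values on the other periods. Nevertheless $\lambda$ is given by integration over some cycle, so $\lambda(Z)$ can be studied by the saddle point method, and we show that it is rarely zero. The use of Morse theory for such integrals is classical \cite{AK,DH}, and our treatment of generic exponents follows \cite{OT,Hu}. Szemer\'edi's theorem is used as in the study of zeros of recurrences \cite{Me}. For another deduction of many transcendental numbers from a single one by linear algebra, see \cite{Po}.

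Sections \ref{s4} and \ref{s5} contain the common tools, Sections \ref{s6} and \ref{s7} the proofs, and Section \ref{s8} some examples. A vector indexed by $I\subset[n]$ is regarded as a point of $\C^n$ whose other coordinates are zero, and $e_j$ is the $j$-th unit vector.

\section{Transcendence of the values of $Z(P,Q;s)$}\label{s2}

A {\it coordinate line} is a line of ${\mathbb P}^{n-1}$ on which all but two coordinates vanish. Consider the condition
\begin{itemize}
\item[(E)] some irreducible factor of $P$ over $\C$ has two distinct zeros on some coordinate line.
\end{itemize}
We call $P$ {\it aperiodic} if the only invertible diagonal matrices $\zeta$ with $P(\zeta x)\in\C P(x)$ are the scalar ones. This holds, for example, if all the monomials $x_1^{d-1}x_i$ occur in $P$.

\begin{theorem}\label{T1}
Let $n\ge3$, and let $P$ be an elliptic form of degree $d$ with algebraic coefficients which satisfies {\rm(E)}. Consider the numbers $Z(P,x^\alpha;-N)$ for $(\alpha,N)\in\{1,\dots,L\}^{n+1}$, as $L\to\infty$. They vanish when $|\alpha|+dN+n$ is odd. Moreover:
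\begin{enumerate}
\item at least $cL^{n+1}$ of them are transcendental, where $c=c(P)>0$;
\item if $P$ is aperiodic and the two zeros in {\rm(E)} are simple zeros of $P$ on the line, then all but $o(L^{n+1})$ of those with $|\alpha|+dN+n$ even are transcendental.
\end{enumerate}
\end{theorem}

\begin{coro}\label{C1}
Let $P$ be an elliptic form with algebraic coefficients in $n\ge3$ variables. Say that $P$ has algebraic values if $Z(P,Q;-N)\in\Qb$ for all $Q\in\Q[x]$ and $N\in\N_0$.
\begin{enumerate}
\item Suppose that $P$ has only simple zeros on some coordinate line. Then $P$ has algebraic values if and only if it is a product of linear forms over $\C$.
\item If $n=3$, then $P$ has algebraic values if and only if {\rm(E)} fails.
\end{enumerate}
\end{coro}

\noindent{\bf Remark:} For $n\le2$ all the values are algebraic, by Proposition \ref{poisson}. The hypothesis in point 1 cannot be omitted (Example 2). For $n\ge4$ we do not classify the forms for which (E) fails.

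\section{Transcendence of the values of $\zeta_n({\bf s};{\bf P})$}\label{s3}

Let $\K\subset\Qb$ be a field containing the coefficients of $P$. For $\emptyset\ne I\subset[n]$, let $\A_I$ be the space of elements of $\K[v,1/P(v)]$, $v=(v_i)_{i\in I}$, that are homogeneous of degree $-|I|$. Put
$$\Delta_I=\Bigl\{v\in[0,1]^I:\sum v_i=1\Bigr\},\qquad \pi_I(g)=\int_{\Delta_I}g\,dv,\qquad \V_I=\pi_I(\A_I),\qquad \V_\emptyset=\K,$$
where $dv$ is Lebesgue measure in all coordinates but one. Thus $\V_I$ is a space of periods attached to the face $I$. It has finite dimension over $\K$, as we shall see in Section \ref{s4}.

Given $Q$ and a parity $\chi\in\{0,1\}$, we call a pair $(G,\alpha)$ {\it admissible} if $G\subset[n]$, $\alpha\in\N_0^G$, the coefficient $Q_\alpha$ of $x^\alpha$ in $Q$ is non-zero, and $|G|+|\alpha|\equiv\chi\pmod2$. We then also call $G$ admissible. Let $\V^\chi$ be the sum of the $\V_I$ over all proper subsets $I$ of admissible sets. We shall see that $Z(P,Q;-N)\in\V^\chi$ when $N\ge1$ and $dN\equiv\chi\pmod 2$. Generically the values satisfy no further linear constraint, in the following strong sense.

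\begin{theorem}\label{T2}
Let $n,d\ge2$. Let $\K\subset\R$ be a number field, $\sigma:\K\to\C$ an embedding, and $\K_\sigma\in\{\R,\C\}$ the closure of its image. Let $0\ne Q\in\K[x]$. In the space of forms of degree $d$ over $\K_\sigma$ there is an open set $\mathcal U$ of full measure with the following property.

Let $P\in\K[x]$ be elliptic with $P^\sigma\in\mathcal U$, let $\chi\in\{0,1\}$, and let $\mathcal W$ be a proper $\K$-subspace of $\V^\chi$. Then, for some $c>0$,
$$\#\{N\le L:\ dN\equiv\chi\ ({\rm mod}\ 2),\ Z(P,Q;-N)\in\mathcal W\}\ll L^{1-c}.$$
If $d=2$ or $\K_\sigma=\C$, there are only finitely many such $N$.
\end{theorem}

\begin{coro}\label{C2}
Let $n\ge4$ and $d\ge2$. Fix $P_1,\dots,P_{n-1}$ as in \eqref{link} with rational coefficients, and fix $N_1,\dots,N_{n-1}\in\N_0$. Among the forms $P_n$ of degree $d$ with coefficients in $\{1,\dots,H\}$, a proportion tending to $1$ as $H\to\infty$ have the following property. For some $c>0$, the number $\zeta_n^{{\bf e}_n}(-{\bf N};{\bf P})$ is transcendental for all but $O(L^{1-c})$ of the integers $N_n\le L$. If $d=2$, it is transcendental for all but finitely many $N_n$.
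\end{coro}

\noindent{\bf Remark:} The bound $n\ge4$ is sharp, since $\V^0=\K$ when $n=3$ and $Q=1$. The exceptional sets of exponents in both theorems are not effective.

\section{A summation formula}\label{s4}

\subsection{The integrals over the faces}

For $I\subset[n]$, $R\in\K[x]$ and $a\in[0,\infty)^n\setminus\{0\}$, let $Y_I(R;a)$ be the value at $s=0$ of the continuation of $\int_{[0,\infty)^I}(RP^{-s})(a+x)\,dx$. In particular $Y_\emptyset(R;a)=R(a)$.

\begin{lemma}\label{Y}
For $I\ne\emptyset$ we have
\begin{equation}\label{roots}
Y_I(R;a)=\pi_I\Bigl(\frac1d\sum_{r:\,P(a+rv)=0}\int_0^rR(a+tv)\,t^{|I|-1}dt\Bigr),
\end{equation}
the roots being counted with multiplicity. This is a polynomial in $a$ with coefficients in $\V_I$. It is homogeneous of degree $e+|I|$ if $R$ is homogeneous of degree $e$. Furthermore,
\begin{equation}\label{der}
\partial_{a_i}Y_I(R;a)=-Y_{I\setminus\{i\}}(R;a)\ \ (i\in I),\qquad
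\partial_{a_i}Y_I(R;a)=Y_I(\partial_iR;a)\ \ (i\in[n],\ P\mid R).
\end{equation}
\end{lemma}

\pf{Lemma \ref{Y}} Write $x=tv$ with $v\in\Delta_I$, and put $p(t)=P(a+tv)$. For $g$ a polynomial divided by a power of $p$, expansion at infinity gives, uniformly in $v$,
\begin{equation}\label{res}
\lim_{s\to0}\ s\int_0^\infty g\,p^{-s}dt=\frac1d\cdot(\text{the coefficient of $t^{-1}$ in $g$ at $\infty$}).
\end{equation}
Put $\Phi(r)=\int_0^rR(a+tv)t^{|I|-1}dt$. By parts, $\int_0^\infty\Phi'p^{-s}dt=s\int_0^\infty\Phi\,(p'/p)\,p^{-s}dt$, and \eqref{res} gives \eqref{roots}. The sum over the roots is symmetric, so it is a polynomial in $a$ with coefficients in $\A_I$. Both identities \eqref{der} follow by differentiating the defining integral. In the second one, the extra term $-s\int(R/P)(\partial_iP)P^{-s}$ vanishes at $s=0$. \qed

\medskip
Now fix an embedding $\sigma:\K\to\C$ and an additive map $\lambda:\C\to\C$ with $\lambda(cz)=\sigma(c)\lambda(z)$ for $c\in\K$. Let $Y_I^\lambda(R^\sigma;a)$ be the polynomial obtained by applying $\lambda$ to the coefficients of $Y_I(R;a)$, and extend it $\C$-linearly in the first argument. For $G\subset[n]$ and $m\in\C^G\setminus\{0\}$ put $J=\{j:m_j\ne0\}$, $I=G\setminus J$, and
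$$W_{G,m}(R)=\prod_{j\in J}m_j^{-1}\int_{\Delta_J}Y_I^\lambda(R;u/m)\,du,\qquad u/m=(u_j/m_j)_{j\in J}.$$

\begin{prop}\label{poisson}
Let $R\in\K[x]$ be homogeneous of degree $e\ge1$. Then
\begin{equation}\label{poi}
\lambda\bigl(Z(P,R;0)\bigr)=\sum_{G\subset[n]}\Bigl(-\frac12\Bigr)^{n-|G|}\frac{\Gamma(e+|G|)}{(2\pi\ii)^{e+|G|}}\sum_{m\in\Z^G\setminus\{0\}}W_{G,m}(R^\sigma),
\end{equation}
the sum being symmetric in each $m_j$. We have $W_{G,-m}(R^\sigma)=(-1)^{e+|G|}W_{G,m}(R^\sigma)$. If $P\mid R$, $i\in G$, and the restriction $m'$ of $m$ to $G\setminus\{i\}$ is non-zero, then
\begin{equation}\label{stokes}
W_{G,m}(\partial_iR^\sigma)=(e+|G|-1)\,m_iW_{G,m}(R^\sigma)-W_{G\setminus\{i\},m'}(R^\sigma).
\end{equation}
\end{prop}

\pf{Proposition \ref{poisson}} By the Raabe-type lemma of \cite{FP}, in the form \cite[Lemma 7]{EM}, $Z(P,R;0)$ is obtained from $Y_{[n]}(R;a)$ by replacing each $a_i^k$ with the Bernoulli number $\widetilde B_k$, where $\widetilde B_1=1/2$. This substitution commutes with $\lambda$.

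Let $\mathcal L_z$ be the formal Laplace transform $a^k\mapsto k!\,z^{-k-1}$. Since $\widetilde B_k=-k!\sum_{m\ne0}(2\pi\ii m)^{-k}$ for $k\ge2$, the substitution sends a polynomial $g$ in one variable to
$$g(0)+\tfrac12g'(0)-\sum_{m\ne0}\mathcal L_{2\pi\ii m}(g').$$
Apply this in each variable. Let $I$, $[n]\setminus G$ and $J$ be the sets of variables in which the first, second and third term is chosen, and use \eqref{der}. The terms with $J=\emptyset$ vanish by homogeneity. By Dirichlet's integral, the transform at $m$ of $y\mapsto Y_I^\lambda(R^\sigma;y)$, $y\in\C^J$, equals $\Gamma(e+|G|)W_{G,m}(R^\sigma)$. This proves \eqref{poi}.

The parity relation follows from homogeneity. Finally, \eqref{stokes} follows from \eqref{der} and $\mathcal L_z(g')=z\mathcal L_z(g)-g(0)$. \qed

\medskip
Since $Z(P,Q;-N)=Z(P,QP^N;0)$, only admissible pairs contribute to this value when $N\geq1$ and $dN\equiv\chi\pmod 2$. As $\lambda$ is arbitrary, the value lies in $\V^\chi$.

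\subsection{The chains}

Chains are subanalytic singular chains with complex coefficients. They have finite volume, satisfy Stokes' formula and compute singular homology. A relation between them that is found with continuous chains can therefore be realized by subanalytic chains in an arbitrarily small neighbourhood.

Let $U_I={\mathbb P}(\C^I)\setminus\{P=0\}$. This is a smooth affine variety, and its forms of top degree are the $g\,\Omega_I$ with $g\in\A_I$, where $\Omega_I$ is the standard projective volume form. Its top de Rham cohomology relative to the coordinate hyperplanes is the quotient of this space by the differentials of forms that restrict to zero on those hyperplanes. By Stokes' formula, $\pi_I$ factors through this finite-dimensional quotient. By the comparison theorem (see \cite{HM}), there is a relative cycle $\Sigma_I$ on $U_I^\sigma$ such that
$$\lambda(\pi_I(g))=\int_{\Sigma_I}g^\sigma\,\Omega_I\qquad(g\in\A_I).$$
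In geometric statements we now write $P,Q$ for $P^\sigma,Q^\sigma$. Thus {\it $Y_I^\lambda$ is given by \eqref{roots} with $\pi_I$ replaced by integration over $\Sigma_I$}. The continuity of the roots has the following consequence, uniformly for bounded $a$.
\begin{itemize}
\item[$(*)$] If $a'$ is close to $a$, we may compute $Y_I^\lambda(R;a')$ with the roots that belong to $a$. The error is a bounded multiple of the maximum of $|R|$ on a bounded set on which $|P|$ is as small as we wish.
\end{itemize}

Let $X_{G,m}=\{x\in\C^G:m\cdot x=1\}$, and let $D$ be its intersection with $\{\prod_{i\in G}x_i=0\}$.

\begin{lemma}\label{chain}
There is a $(|G|-1)$-chain $C_{G,m}$ in $X_{G,m}$, whose boundary is the sum of a chain in $D$ and a chain in $\{P=0\}$, such that $W_{G,m}(R)=\int_{C_{G,m}}R\,\omega$ for all $R$. Here $\omega$ is a non-zero constant form of top degree.
\end{lemma}

\pf{Lemma \ref{chain}} Use the coordinates $x_I$ and $u_j=m_jx_j$, and put $\omega=\prod_{j\in J}m_j^{-1}\,dx_I\wedge du$. If $I=\emptyset$, take $\lambda(1)$ times the simplex $\{u/m:u\in\Delta_J\}$.

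Otherwise, take $1/d$ times the chain swept out by the $d$ segments from $u/m$ to $u/m+rv$, where $P(u/m+rv)=0$ and $([v],u)$ runs over $\Sigma_I\times\Delta_J$. To define it, triangulate the parameter space so that the multiplicities of the roots are constant on each open simplex. The endpoints are then continuous on each closed simplex. Interior faces cancel, because the multiset of roots is intrinsic. The remaining faces lie in $D$ or in $\{P=0\}$. The formula follows from $dx_I=t^{|I|-1}dt\wedge\Omega_I$. \qed

\section{A descent lemma}\label{s5}

Let $X$ be a complex affine space of dimension $l$, stratified by a possibly empty union $D$ of hyperplanes with normal crossings. Let $h=\sum\nu_i\log|f_i|$, with $\nu_i>0$ and non-zero polynomials $f_i$. A point with $h>-\infty$ is {\it critical} if it is critical for $h$ on its stratum. There are finitely many critical values, since the critical set is constructible.

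A critical point $x$ is {\it simple} if there are holomorphic coordinates $(\xi,\eta)$ centred at $x$ in which
$$D=\Bigl\{\prod\eta_i=0\Bigr\},\qquad h=h(x)-\Re\Bigl(\sum\xi_i^2+\sum\eta_i\Bigr).$$
By the Morse lemma, this holds if $x$ is non-degenerate on its stratum and the normal derivatives of $\sum\nu_i\log f_i$ are non-zero. We then let $T_x$ be a small box in $\{\xi\text{ real},\ \eta\ge0\}$ around $x$. We write $C\equiv C'$ if $C-C'$ is the sum of a boundary and a chain in $D$. Such chains give the same integrals of polynomial $l$-forms.

\begin{lemma}\label{descent}
Let $a<b$, and suppose that the critical points with $a\le h\le b$ are simple. Suppose that, for some Riemannian metric, the closed bounded subsets of $\{a-1\le h\le b\}$ are compact, and that in this region $|dh|\ge\eta_0>0$ along every stratum outside a compact set $X_0$. Let $C$ be an $l$-chain in $\{h<b\}$ whose boundary is the sum of a chain in $D$ and a chain in $\{h<a\}$.

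Then either $C\equiv C'$ with $C'\subset\{h<a\}$, or there is a critical value $c\ge a$ such that
\begin{equation}\label{thimble}
C\equiv\sum_{x\text{ critical},\ h(x)=c}c_xT_x+C',\qquad C'\subset\{h<c\},
\end{equation}
with some $c_x\ne0$. If the metric is defined on all of $X$, these chains lie within distance $1+2(b-a+1)/\eta_0$ of $X_0\cup C$.
\end{lemma}

\pf{Lemma \ref{descent}} By a partition of unity, choose a smooth vector field $v$ on $\{h<b\}$ which is tangent to the strata, vanishes on $\{h\le a-1\}$, and satisfies $dh(v)\le0$. We may require that $dh(v)<0$ at the non-critical points of $\{h\ge a\}$, and that $\eta_0|v|\le-2dh(v)$ outside a small neighbourhood of $X_0$. Outside that neighbourhood a trajectory has length at most $2(b-a+1)/\eta_0$. Hence the trajectories from $C$ stay in a compact set.

If $[a,\max_Ch]$ contains no critical value, the flow carries $C$ into $\{h<a\}$. Otherwise let $c$ be the largest one. By compactness, the flow carries $C$ into the union of $\{h<c\}$ and of small disjoint coordinate polydiscs $U_x$ around the finitely many critical points with $h(x)=c$. After subdivision, the part in $U_x$ is a cycle modulo chains in $D$ and chains in $\{h<c\}$.

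Shrink the imaginary parts of $\xi$ and $\eta$ to zero, and then move $\eta_i$ to $\max(\eta_i,0)$. This retracts $U_x$ onto $T_x$, preserves $D$, and does not increase $h$. The $l$-th homology of $T_x$ modulo chains in $T_x\cap D$ and chains in $T_x\setminus\{x\}$ is generated by $T_x$. This gives \eqref{thimble}. If all the $c_x$ vanish, we repeat the argument with $C'$. The process ends after finitely many steps. Since $h$ never increases, the bound for the lengths gives the last assertion. \qed

\section{Proof of Theorem \ref{T1} and of Corollary \ref{C1}}\label{s6}

Take $\K=\Qb$, with $\sigma$ the inclusion. We may assume that the line in (E) corresponds to $I=\{1,2\}$. Let $t_1,t_2,\dots$ be the distinct roots of $P(1,t,0,\dots,0)$, where $t_1,t_2$ belong to the irreducible factor $P_0$ given by (E). The residue theorem gives
\begin{equation}\label{logs}
\pi_{\{1,2\}}(g)=\int_0^\infty g(1,t)\,dt\equiv-\sum_k\log(-t_k)\operatorname*{Res}_{t=t_k}g(1,t)\pmod{\Qb}.
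\end{equation}
The number $\log(-t_1)-\log(-t_2)$ is transcendental by the Hermite--Lindemann theorem. Choose a $\Qb$-linear $\lambda$ that vanishes on $\Qb$ but not on this number. Then we may take $\Sigma_{\{1,2\}}=\sum c_kS_k$, where $S_k$ is a small circle around $t_k$ and $c_1\ne c_2$. Every value with $\lambda(Z)\ne0$ is transcendental.

Put $f=(x_1,\dots,x_n,P)$ and $\beta=(\alpha,N)$, so that $f^\beta=x^\alpha P^N$. Fix $\nu\in(0,1)^{n+1}$ with algebraically independent coordinates, and put $h=\sum\nu_i\log|f_i|$. For a function $z$ of $\beta$ define
$$\gr(z)=\limsup_{L\to\infty,\ \beta/L\to\nu}L^{-1}\log|z(\beta)|.$$

\subsection{Two lemmas}

We shall meet functions which, for $\mu=\beta/L$ in a small cube $\mathcal N$ around $\nu$, have the form
\begin{equation}\label{form}
z(\beta)=L^{-l/2}\sum_{i=1}^rf\bigl(x^{(i)}(\mu)\bigr)^\beta\bigl(g_i(\mu)+O(1/L)\bigr),\qquad r\ge1.
\end{equation}
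Here $x^{(i)}(\mu)$ is an analytic family of non-degenerate critical points of $\sum_k\mu_k\log f_k$ on some affine space, the $g_i$ are continuous and non-zero, and all the $h(x^{(i)}(\nu))$ have the same value $c$. After shrinking $\mathcal N$, any function with $\gr<c$ can be absorbed in the error term. Put $\psi_i(\mu)=f(x^{(i)}(\mu))\in(\C^*)^{n+1}$.

\begin{lemma}\label{zeros}
Suppose that \eqref{form} holds on a subgroup $\Lambda\subset\Z^{n+1}$ of finite index, and that the characters $\beta\mapsto\psi_i(\nu)^\beta$ of $\Lambda$ are distinct. Then $\gr(z)=c$, and $z(\beta)\ne0$ for $\gg L^{n+1}$ points of $\Lambda\cap L\mathcal N$. If no quotient $\psi_i(\nu)/\psi_j(\nu)$ with $i\ne j$ is torsion, then $z$ has only $o(L^{n+1})$ zeros in $\Lambda\cap L\mathcal N$.
\end{lemma}

\pf{Lemma \ref{zeros}} Since the points are critical, for each fixed $\gamma$ we have
$$\psi_i(\mu+\gamma/L)^{\beta+\gamma}=\psi_i(\mu)^{\beta+\gamma}\bigl(1+O(1/L)\bigr).$$
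Suppose that the numbers $\psi_i(\mu)^\gamma$ stay a fixed distance apart. Inverting a Vandermonde matrix gives, for large $L$,
\begin{equation}\label{vdm}
\max_{0\le k<r}|z(\beta+k\gamma)|\gg L^{-l/2}\max_i|\psi_i(\mu)^\beta|.
\end{equation}
If the characters are distinct but no single $\gamma$ separates them, we use instead all the shifts $\sum k_j\gamma_j$ with $0\le k_j<r$, where $(\gamma_j)$ is a basis of $\Lambda$. Distinct characters are linearly independent on this set, so the same lower bound holds for $\mu$ near $\nu$. This proves the first assertion.

For the second, choose $\gamma\in\Lambda$ such that no $\psi_i(\nu)^\gamma/\psi_j(\nu)^\gamma$ is a root of unity. This excludes only finitely many subgroups of infinite index. Let $\eps>0$. By Szemer\'edi's theorem \cite{Sz}, there is an $H$ such that any $\eps H$ elements of $\{1,\dots,H\}$ contain an $r$-term progression. For $1\le q\le H$, the analytic functions $\psi_i^{q\gamma}-\psi_j^{q\gamma}$ are not identically zero. They are therefore bounded away from zero outside a finite union of cubes of total volume less than $\eps$. When $\beta/L$ lies outside that union, \eqref{vdm} with $q\gamma$ in place of $\gamma$ shows that $z$ has at most $\eps H$ zeros among $\beta+\gamma,\dots,\beta+H\gamma$. Hence $z$ has $O(\eps L^{n+1})$ zeros for large $L$. \qed

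\begin{lemma}\label{euler}
Let $X\subset\C^n$ be an affine subspace of dimension $l\ge1$ on which no $f_i$ vanishes identically, and suppose that the critical points of $h|_X$ are non-degenerate. Let $C$ be an $l$-chain in $X$ with boundary in $\{h=-\infty\}$, and put $z(\beta)=\int_Cf^\beta\omega$. Then one of the following holds:
\begin{enumerate}
\item for every real $a$, the chain $C$ is homologous to a chain in $\{h<a\}$, and $\gr(z)=-\infty$;
\item $z$ has the form \eqref{form} with distinct points $x^{(i)}(\nu)\in X$, and $\gr(z)$ is a critical value.
\end{enumerate}
If $X$ is defined over $\Qb$, every critical point is non-degenerate and is a generic point of $X$ over $\Qb$.
\end{lemma}

\pf{Lemma \ref{euler}} The map $f$ embeds $X^\circ=X\cap\{h>-\infty\}$ as a closed subvariety of $(\C^*)^{n+1}$. Take a smooth compactification of $X^\circ$ whose boundary has normal crossings. Along each boundary component some $f_i$ has a zero or a pole, since the embedding is closed. As the $\nu_i$ are linearly independent over $\Q$, the logarithmic form $\sum\nu_i\,df_i/f_i$ has a non-zero residue along every component. A Hermitian metric on the logarithmic tangent bundle therefore gives a complete metric on $X^\circ$ for which $|dh|$ is bounded below outside a compact set.

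Apply Lemma \ref{descent} with $D=\emptyset$ and arbitrary $a$. If its first alternative always holds, we are in case 1. Otherwise, apply to \eqref{thimble} the saddle point method at non-degenerate critical points, with $\mu$ as a parameter. This gives \eqref{form}, and $\gr(z)=c$ by Lemma \ref{zeros}.

Finally, the pairs $(x,\mu)\in X^\circ\times\C^{n+1}$ with $x$ critical for $\sum\mu_i\log f_i$ form a vector bundle of rank $n+1-l$ over $X^\circ$. If $X$ is defined over $\Qb$, any point of this bundle above $\nu$ is generic. So $x$ is generic in $X$, and the projection to $\mu$ is \'etale at $(x,\nu)$. The latter means that $x$ is non-degenerate. \qed

\subsection{The non-vanishing of one term}

Put $z_m(\beta)=W_{[n],m}(f^\beta)$. The irreducibility of $P_0$ enters in the following proposition.

\begin{prop}\label{key}
There is an $A\ge0$, depending only on $P$, with the following property. If $\nu_1+\nu_2\ge Ad\,\nu_{n+1}$, then $\gr(z_m)>-\infty$ for some $m\in\Z^n\setminus\{0\}$. If $t_1,t_2$ are simple roots, we may take $A=0$.
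\end{prop}

\pf{Proposition \ref{key}} Let $I=\{1,2\}$ and $J=\{3,\dots,n\}$.

{\it Step 1: a plane section.} The polynomial $P_0(x_1,x_2,y)$ is irreducible over $\C(y)$, so its absolutely irreducible factors are conjugate. Their forms of top degree divide $P_0(x_1,x_2,0)$, hence are defined over $\C$ up to scalars, hence are proportional. So each factor passes through both points at infinity $t_1,t_2$. By the Bertini--Noether theorem we can choose $y\in(\Q^*)^J$ with $P(0,0,y)\ne0$ such that, in the plane $\Pi=\{x_J=y\}$, the curve $V=\{P=0\}$ has an irreducible component $V_0$ through both these points. Let $e$ be its multiplicity.

By \eqref{roots}, $Y_I^\lambda(f^\beta;y)=\int_Cf^\beta dx_1\wedge dx_2$, where $C$ is the cone over the cycle
$$\partial C=\frac1d\sum_kc_k\,{\rm pr}^*S_k,\qquad {\rm pr}=x_2/x_1:V\to{\mathbb P}^1.$$
We claim that $\gr\bigl(Y_I^\lambda(f^\beta;y)\bigr)>-\infty$.

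Choose a proper path $\gamma:\R\to V_0$ running from $t_1$ to $t_2$ at infinity. Since $V_0$ is irreducible, $\gamma$ can avoid the axes, the singular points of the reduced curve $V$, and the points with tangent parallel to the $x_2$-axis. On $\gamma$ we have $|x_1|\asymp|x_2|\asymp|\gamma|\gg1$. By Puiseux expansion, the other points of $V$ with the same $x_1$ are at distance $\gg|\gamma|^{-A}$ for some $A\ge0$. If $t_1,t_2$ are simple roots, this holds with $A=0$. For small $\eps$ consider the proper map
$$\Psi(s,t)=\gamma(s)+\bigl(0,\ \eps|\gamma(s)|^{-A}t\bigr)\qquad(s\in\R,\ t\in\C,\ |t|\le1).$$
It meets $V$ only along $\gamma$, and transversally. So its intersection number with $\partial C$ is, up to sign, that of $\gamma$ with $\partial C$ on $V$. Projecting to ${\mathbb P}^1$, we find that this number is $\pm e(c_1-c_2)/d\ne0$.

On the boundary $|t|=1$ of $\Psi$ we have $|P|\gg|\gamma|^{-Ad}$. There $h$ is bounded below, say by $a$, because $\nu_1+\nu_2\ge Ad\,\nu_{n+1}$. Consequently $\partial C$ does not bound in $\{h<a\}$. This excludes case 1 of Lemma \ref{euler} and proves the claim.

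{\it Step 2: passage to an integer vector.} Consider the triples $(x,m,\mu)$ with $m\in(\C^*)^J$ and $x$ critical for $\sum\mu_i\log f_i$ on $X_{[n],m}$. They form a smooth irreducible variety of the same dimension as the space of pairs $(m,\mu)$. It is a finite \'etale cover, possibly empty, of a non-empty Zariski open set defined over $\Qb$. We can choose $m_0\in(\Z\setminus\{0\})^J$ such that $(m_0,\nu)$ lies in this open set. For complex $m$ near $m_0$, the critical points of $h$ on $X_{[n],m}$ are then non-degenerate, and their values exceed some fixed $a$.

Suppose that $\gr(z_{m_0})=-\infty$. By Lemma \ref{euler}, $C_{[n],m_0}$ is homologous to a chain $C'$ in $\{h<a\}$. Let $\phi$ multiply $x_j$ by $m_{0,j}/m_j$ for $j\in J$. For $m$ near $m_0$ and $\beta/L$ near $\nu$, $(*)$ gives
$$z_m(\beta)\ll\Bigl|\int_{C'}(f^\beta\circ\phi)\,\omega\Bigr|+e^{aL}\ll e^{aL}.$$
By Lemma \ref{euler} again, $\gr(z_m)=-\infty$ for all these $m$.

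Now put $H_\beta(w)=\int_{\Delta_J}Y_I^\lambda(f^\beta;(w_ju_j)_j)\,du$. This is a polynomial in $w$ of degree $O(L)$, and $z_m(\beta)=H_\beta(1/m)\prod m_j^{-1}$. Along any sequence with $\beta/L\to\nu$, the plurisubharmonic functions $L^{-1}\log|H_\beta|$ are locally bounded above and tend to $-\infty$ on an open set. By Hartogs' lemma they do so uniformly on a small polydisc. Hence the coefficients of $H_\beta$ are $O(e^{-BL})$ for every $B$. By Dirichlet's integral, they differ from those of $Y_I^\lambda(f^\beta;\cdot)$ by factors $e^{O(L)}$. This contradicts Step 1. \qed

\subsection{End of the proofs}

\pf{Theorem \ref{T1}} Since all $\alpha_i\ge1$, only $G=[n]$ contributes to \eqref{poi} for $R=f^\beta$. The parity relation holds for every $\lambda$, so the value vanishes unless $\beta$ lies in the lattice coset on which $|\alpha|+dN+n$ is even. On this coset $\lambda(Z)$ is a non-zero multiple of $z=\sum z_m$, where $m$ runs over one vector from each pair $\pm m$. The proof of Lemma \ref{zeros} applies verbatim to a coset of $\Lambda=\{\beta:|\alpha|+dN\text{ even}\}$.

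Let $\nu$ satisfy the inequality in Proposition \ref{key}. By \eqref{roots},
$$|z_m(\beta)|\le B^L\prod_{m_j\ne0}|m_j|^{-\alpha_j-1}$$
with $B$ independent of $m$. As all $\alpha_j\gg L$, the sum over $\|m\|>M$ has $\gr$ tending to $-\infty$ as $M\to\infty$. So $\max_m\gr(z_m)$ is finite and is attained by finitely many $m$. By Lemma \ref{euler}, $z$ has the form \eqref{form}.

Suppose that two of its points $x\in X_{[n],m}$ and $x'\in X_{[n],m'}$ have $f(x')/f(x)=(\zeta,\zeta_0)$ torsion. Then $P(\zeta x)=\zeta_0P(x)$ and $m'\cdot\zeta x=m\cdot x$. Since $x$ is generic in $X_{[n],m}$, these equations hold on that hyperplane, and by homogeneity on $\C^n$. If $\zeta$ is scalar, it follows that $\zeta=\pm1$ and $m'=\pm m$, whence $m'=m$ and $x'=x$.

If $x$ and $x'$ define the same character of $\Lambda$, then $\zeta=\pm1$ is scalar. So the characters are always distinct, and Lemma \ref{zeros} gives point 1. If $P$ is aperiodic, $\zeta$ is scalar in every case, so the second assertion of Lemma \ref{zeros} applies. When $A=0$, almost every $\nu\in(0,1)^{n+1}$ is allowed. Finitely many of the cubes $\mathcal N$ then cover $(0,1)^{n+1}$ up to arbitrarily small measure. This proves point 2. \qed

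\pf{Corollary \ref{C1}} In point 1, a non-linear irreducible factor implies (E). So Theorem \ref{T1} gives the necessity in both points.

For the sufficiency, by Proposition \ref{poisson} it is enough that $Y_I$ has algebraic coefficients for $I\ne[n]$. (For $R=1$ the same proof applies, with the additional term $(-1/2)^n$.) Split the sum in \eqref{roots} according to the irreducible factors of $P$. A linear factor $\ell=\sum\ell_ix_i$ contributes algebraic multiples of
$$\pi_I\bigl(v^\gamma\ell(v)^{-|\gamma|-|I|}\bigr)=\frac{\gamma!}{\Gamma(|\gamma|+|I|)}\prod_{i\in I}\ell_i^{-\gamma_i-1}.$$
This formula holds because $\ell$ does not vanish on $\Delta_I$, so the $\ell_i$ lie in an open half-plane. If $n=3$ and (E) fails, then $|I|\le2$. For $|I|=2$ each factor contributes the integral of a rational differential with at most one pole, hence with no residue, and this is algebraic by \eqref{logs}. \qed

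\section{Proof of Theorem \ref{T2} and of Corollary \ref{C2}}\label{s7}

We fix $\chi$, since we may intersect the two open sets at the end. We assume that $P$ is {\it non-degenerate}, that is, the forms $x_i\partial_iP$ have no common zero except $0$. This is a non-empty Zariski open condition.

\subsection{Saddles}

Put $\theta_i=\partial_iP/(dP)$, so that $\theta(x)\cdot x=1$. A {\it saddle} is a point $x$ with $P(x)\ne0$ such that $\theta_i(x)\in\Z$ for all $i$ in the support $F$ of $x$. Its {\it frequency} is $\theta_F(x)$ and its {\it level} is $|P(x)|$.

We use Lemma \ref{descent} on $(X_{G,m},D)$ with $h=\log|P|$ and $m\in\Z^G$. On $X_{G,m}$ the differential of $\log P$ is $-d\sum_i(m_i-\theta_i)\,dx_i$. So the critical points are the saddles with $F\subset G$ and frequency $m_F$, and the normal derivatives are $-d(m_i-\theta_i)$.

Suppose that $F$ is contained in an admissible set. Let $q_F$ be the maximum of $|\alpha_F|$ over the admissible pairs with $G\supset F$, and put
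$$E_k(\theta)=\sum_{m\in\Z}\frac{k!}{(2\pi\ii(m-\theta))^{k+1}},\qquad
A_F(x,\theta)=\sum Q_\alpha\Bigl(-\frac12\Bigr)^{n-|G|}x_F^{\alpha_F}\prod_{i\in G\setminus F}E_{\alpha_i}(\theta_i).$$
The second sum runs over the admissible pairs with $G\supset F$ and $|\alpha_F|=q_F$. We call a set of saddles {\it good} if each of its members $x$ satisfies the following conditions.
\begin{itemize}
\item[(G1)] $x$ is non-degenerate on its stratum, and $\theta_i(x)\notin\Z$ for $i\notin F$.
\item[(G2)] $A_F(x,\theta(x))\ne0$, whenever $A_F$ is defined.
\item[(G3)] The only members with the same level are $\pm x$ and, if $P$ is real, $\pm\bar x$. If $P$ is real and $\bar x\ne x$, then $P(x)/P(\bar x)$ is not a root of unity.
\end{itemize}

\begin{lemma}\label{generic}
Let $M\ge1$. There is an open set of full measure of forms over $\K_\sigma$ such that, for each of its members defined over $\sigma(\K)$, the saddles with frequency of sup-norm at most $M$ form a good set.
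\end{lemma}

\pf{Lemma \ref{generic}} Fix a support $F$ and a frequency $\mu$, and let $\mathcal S$ be the variety of the corresponding pairs $(P,x)$. Over each $x$ with support $F$ and $\mu\cdot x=1$, its fibre is open in a linear space of codimension $|F|-1$. So $\mathcal S$ is smooth and irreducible, of the same dimension as the space of forms. Over a Zariski open set of forms, the saddles are therefore non-degenerate and consist locally of finitely many holomorphic branches $x(P)$.

The map $(P,x)\mapsto(x,(\theta_i)_{i\notin F})$ on $\mathcal S$ is onto, as one sees from the powers of linear forms. The functions $1,E_0,E_1,\dots$ are linearly independent, and so are the monomials of degree $q_F$ on $\{\mu\cdot x=1\}$. Hence $A_F\not\equiv0$. Thus (G1) and (G2) fail only on a proper analytic subset of $\mathcal S$, which gives a closed null set of forms, over $\R$ as well as over $\C$.

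Since $x(P)$ is critical, the differential of $P\mapsto\log P(x(P))$ is the functional ${\rm ev}_x:R\mapsto R(x)/P(x)$. If the levels of two branches $x,x'$ agree on a set of positive measure, they agree identically, and $\Re\,{\rm ev}_x=\Re\,{\rm ev}_{x'}$. Over $\C$ this gives $[x']=[x]$ in ${\mathbb P}^{n-1}$. Over $\R$ it gives ${\rm ev}_x+{\rm ev}_{\bar x}={\rm ev}_{x'}+{\rm ev}_{\bar x'}$. Evaluations at $d+1$ or fewer distinct points are independent, and for $d=2$ the saddles of a real form are real, being found by solving linear equations. So $[x']=[x]$ or $[\bar x]$. The factor of proportionality is rational because the frequencies are integral, and has modulus $1$ because the levels agree.

If $\bar x\ne x$, then $[\bar x]\ne[x]$, so $P(x)/P(\bar x)$ is not constant. For $P$ over $\sigma(\K)$ this quotient is algebraic of bounded degree. It is thus enough to exclude finitely many roots of unity. \qed

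\subsection{The behaviour at infinity}

On the stratum of $X_{G,m}$ with support $F$, write $\nabla_FP=t\,m_F+g$, where $|g|$ is the norm of the differential of $P$ along the stratum. Euler's identity gives $t=d\cdot P(x)-g\cdot x$, and non-degeneracy gives $|\nabla_FP|\gg|x|^{d-1}$. Therefore
\begin{equation}\label{tame}
|x|^{d-1}\ll|P(x)|+(1+|x|)\,|g|,
\end{equation}
locally uniformly in $P$. Thus $|x||g|\ge1$ when $|P|$ is bounded and $|x|$ is large. This verifies the hypothesis at infinity in Lemma \ref{descent} for the metric $|dx|/(1+|x|)$. It also shows that $g\ne0$ where $P=0$. Hence the levels of the saddles of a given frequency are bounded below, locally uniformly in $P$.

\begin{lemma}\label{floor}
Suppose that $\lambda(\V_I)\ne0$ and $j\notin I$. Put $G=I\cup\{j\}$, and suppose that all critical points on $X_{G,e_j}$ have level at least $2\delta>0$. Then $C_{G,e_j}$ is not equivalent to a chain in $\{|P|<2\delta\}$.
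\end{lemma}

\pf{Lemma \ref{floor}} The case $I=\emptyset$ is clear. Otherwise, suppose the contrary. By \eqref{tame}, on $\{|P|<2\delta\}$ there is a smooth vector field $v$ of linear growth, tangent to the strata, whose derivative of $P$ is $1$. Moving each point $x_0$ along $-P(x_0)v$ for unit time retracts this set onto $\{P=0\}$ and preserves $D$. Hence $Y_I^\lambda(R;e_j)=0$ for all $R$.

We now work over $\K$. Put $p(x_I)=P(x_I+e_j)$. For $g\in\K[x_I,1/p]$, let $\varphi(g)=\lambda\pi_I([g])$, where $[g]\in\A_I$ is the term of degree $-|I|$ in the expansion of $g$ at infinity. Stokes' formula gives $\varphi(\partial_i(x_ig))=0$. Integration by parts and \eqref{res} give, for every polynomial $R$ and $i\in I$,
$$\varphi(R\,x_i\partial_ip/p)=d\,\lambda\bigl(Y_I(\partial_i(x_iR);e_j)\bigr)=0.$$
By non-degeneracy and Euler's identity, $p$ and the $x_i\partial_ip$ generate the unit ideal. So $\varphi(R/p)=0$ for all $R$. The same ideal relation and $\varphi(\partial_i(x_iR/p^k))=0$ reduce $\varphi(R/p^{k+1})$ to values $\varphi(R'/p^k)$. Hence $\varphi=0$. Every element of $\A_I$ is of the form $[R/p^k]$, so $\lambda(\V_I)=0$, a contradiction. \qed

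\subsection{An asymptotic formula}

\begin{prop}\label{asy}
Let $\delta>0$. There is an $M$, independent of $\lambda$ and valid for all forms near a given non-degenerate one, with the following property. Suppose that the saddles of level at least $2\delta$ and frequency at most $M$ form a good set. Suppose also that the hypotheses of Lemma \ref{floor} hold with $I\cup\{j\}$ contained in an admissible set. Then, for one of these saddles $x$ and for $dN\equiv\chi\pmod2$,
\begin{equation}\label{final}
\lambda\bigl(Z(P,Q;-N)\bigr)=\frac{\Gamma(dN)N^{q}}{(2\pi\ii)^{dN}}\Bigl(\kappa P(x)^N+\kappa'P(\bar x)^N+O\bigl(|P(x)|^NN^{-1/2}\bigr)\Bigr).
\end{equation}
Here $q$ is real, $\kappa\ne0$, and $\kappa'=0$ unless $P$ is real and $\bar x\ne x$.
\end{prop}

\pf{Proposition \ref{asy}} Large $m$ are no longer negligible. The point is that they create no new saddles. In this proof $|y|=\sum|y_i|$.

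{\it Step 1: the constants.} The hypersurface $P=0$ and the coordinate hyperplanes have normal crossings, so they form a locally trivial family as $P$ varies. Using a fixed basis of homology, we can take the $\Sigma_I$ in compact sets that are independent of $\lambda$ and locally independent of $P$. By \eqref{tame}, the chains produced from $C_{G,m}$ by Lemma \ref{descent} with $a=\log2\delta$ lie in a ball around $0$ with the same uniformity.

For each $G$ and $m\in\Z^G$, choose $\eps=\eps(G,m)>0$ so that the following hold for all $y$ supported outside $G$ with $|y|\le\eps$.
\begin{itemize}
\item[(i)] $|P(y)|\le\delta$, and $(*)$ holds with $|P|\le\delta$ for $a'=a+y$. Here $a=\tau u/m$ with $0\le\tau\le1$, or $a=0$ if $m=0$.
\item[(ii)] If $m\neq0$, then $|P(x+y)-P(x)|\le\delta|y|/\eps$ for all $x$ in the above ball.
\end{itemize}
Put $M_{-1}=0$. Choose integers $M_k>M_{k-1}$ with $M_k\ge2/\eps(G,m)$ for all $G$ and all $\|m\|\le M_{k-1}$. Put $M=M_n$.

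For $m\in\Z^G$ let $S_{-1}=G$ and $S_k=\{i:|m_i|>M_k\}$. Let $k\le n$ be the first index $\ge 0$ with $S_k=S_{k-1}$. Put $S=S_k$, $G'=G\setminus S$ and $m'=m|_{G'}$. Grouping the vectors $m$ according to $(k,S,m')$ partitions $\Z^G$ into finitely many {\it boxes}
$$\{m'\}\times\prod_{i\in S}\{|m_i|>M_k\},\qquad\|m'\|\le M_{k-1}.$$
In a box, the numbers $w_i=1/m_i$ $(i\in S)$ satisfy $|w_i|\le\eps(G',m')/2$.

{\it Step 2: the top level.} From now on $G$ is a subset of an admissible set. By (G1), Lemma \ref{descent} applies to all $C_{G,m}$ with $0<\|m\|\le M$. By Lemma \ref{floor}, the alternative \eqref{thimble} occurs at least once. Let $\rho\ge2\delta$ be the largest level at which it occurs. Then each of these chains satisfies
\begin{equation}\label{top}
C_{G,m}\equiv\sum_{|P(x)|=\rho}c_xT_x+C',\qquad C'\subset\{|P|<\rho\},
\end{equation}
and not all the coefficients $c_x$ vanish. By (G3), the saddles concerned are among $\pm x_0$ and $\pm\bar x_0$ for some $x_0$. Let $F$ be their common support.

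{\it Step 3: one box.} Let $R=x^\alpha P^N$ with fixed $\alpha\in\N_0^G$. We allow complex $w_i$ with $|w_i|\le\eps(G',m')$. If $m'=0$, then (i) gives $W_{G,m}(R)\ll\delta^N\prod|w_i|$. If $m'\ne0$, we rescale the simplex variables outside $S$ by $\tau=1-\sum_{i\in S}u_i$. By (i),
$$W_{G,m}(R)=\prod_{i\in S}w_i\,\Bigl(\int_{u\ge0,\ \tau\ge0}\tau^{|G'|-1}\int_{C_{G',m'}}R(\tau x+wu)\,\omega\,du+O(\delta^N)\Bigr),$$
where $u=(u_i)_{i\in S}$ and $wu=(w_iu_i)_{i\in S}$. Insert \eqref{top}. By (ii),
$$|P(\tau x+wu)|\le\tau|P(x)|+(1-\tau)\delta.$$
So $C'$ contributes $O(\rho_1^N)$ with $\rho_1<\rho$. On $T_x$, the same inequality bounds $|P|$ by $\rho\exp(-c(\sum\xi_i^2+|\eta|+|u|))$ with $c>0$. The logarithm of $P$ there is
$$\log P(x)-\sum\xi_i^2-\sum_{i\in G'\setminus F}\eta_i-d\sum_{i\in S}(1-w_i\theta_i(x))u_i+O\bigl(|u|(|u|+|\xi|+|\eta|)\bigr),$$
and $\eta_i/x_i$ tends to $d(m_i-\theta_i(x))$ at the saddle. Laplace's method now gives
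\begin{multline}\label{box}
\Gamma(dN+|\alpha|+|G|)\,W_{G,m}(x^\alpha P^N)=\Gamma(dN)\,N^{(|F|+1)/2}(dN)^{|\alpha_F|}\\
\times\Bigl(\sum_x\kappa_{G,m}(x)\,P(x)^Nx_F^{\alpha_F}\prod_{i\in G\setminus F}\frac{\alpha_i!}{(m_i-\theta_i(x))^{\alpha_i+1}}+O(\rho^NN^{-1/2})\Bigr).
\end{multline}
The sum runs over the saddles of Step 2 with frequency $m_F$. The number $\kappa_{G,m}(x)$ does not depend on $\alpha$. It is a non-zero multiple of the coefficient $c_x$ for $(G',m')$, and it is zero if $F\not\subset G'$. If $F\not\subset G$, the sum is empty and the error is $O(\rho_1^N)$.

The error in \eqref{box} is $\prod_{i\in S}w_i$ times a holomorphic function of $w$ that satisfies the stated bound on the whole polydisc. Pairing $m_i$ with $-m_i$ and using Cauchy's inequality gains a second factor $|w_i|$ for each $i\in S$. So the errors can be summed over the box with the same bound.

{\it Step 4: comparison of the coefficients.} If $\bar x_0\ne x_0$ occurs, then $P(\bar x_0)\ne P(x_0)$. So \eqref{box} with $\alpha=0$ determines the $\kappa_{G,m}(x)$. For $\|m\|\le M$ we may also carry out Step 3 with $S=\emptyset$. Hence, by Step 2, these coefficients are not all zero.

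For $i\in G\setminus F$, apply \eqref{stokes} to $R=P^N$ and compare the main terms given by \eqref{box}. The left side involves $N(\partial_iP)P^{N-1}$, and we obtain
$$\frac{\theta_i\,\kappa_{G,m}(x)}{m_i-\theta_i}=\frac{m_i\,\kappa_{G,m}(x)}{m_i-\theta_i}-\kappa_{G\setminus\{i\},\,m|_{G\setminus\{i\}}}(x).$$
It follows that $\kappa_{G,m}(x)=\kappa(x)$ depends only on $x$.

{\it Step 5: summation.} Insert \eqref{box} into \eqref{poi} for each monomial of $Q$. Only admissible pairs contribute, and for them $m$ and $-m$ contribute equally. The sum over $m_i$, $i\in G\setminus F$, produces $E_{\alpha_i}(\theta_i)$. The pairs with $|\alpha_F|<q_F$ or $G\not\supset F$ go into the error term. We obtain \eqref{final} with $q=q_F+(|F|+1)/2$, the coefficient of $P(x)^N$ being
$$2\,d^{q_F}(2\pi\ii)^{-q_F-|F|}\,\kappa(x)\,A_F(x,\theta(x)).$$
By (G2), at least one of these coefficients is non-zero. \qed

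\subsection{End of the proofs}

\pf{Theorem \ref{T2}} On a small neighbourhood of a non-degenerate form, choose $\delta$ such that all critical points on all the $X_{G,e_j}$ have level at least $2\delta$. Take $M$ from Proposition \ref{asy}, and intersect the neighbourhood with the set given by Lemma \ref{generic}. Let $\mathcal U$ be the union of these intersections, with the real forms removed if $\K_\sigma=\C$.

Given $\mathcal W$, choose a proper subset $I$ of an admissible set with $\V_I\not\subset\mathcal W$. Choose $\lambda$ with $\lambda(\mathcal W)=0$ and $\lambda(\V_I)\ne0$. Then \eqref{final} holds. If $\kappa'=0$, as is the case when $d=2$ or $\K_\sigma=\C$, then $\lambda(Z)\ne0$ for all large $N$.

Otherwise put $\vartheta=P(x)/P(\bar x)$. This is an algebraic number of modulus $1$ and not a root of unity. If $\lambda(Z)$ vanishes at two integers $N<N'$ in $[L,2L]$, then $|\vartheta^{N'-N}-1|\ll L^{-1/2}$. Baker's theorem \cite[Theorem 3.1]{Ba} gives $|\vartheta^k-1|\gg k^{-B}$ for $k\ge1$ and some $B\ge1$. Hence $N'-N\gg L^{1/(2B)}$, and the bound follows by dyadic summation. \qed

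\pf{Corollary \ref{C2}} Apply Theorem \ref{T2} with $\K=\Q$ and $Q=\prod_{j<n}P_j^{N_j}$. As $Q$ does not involve $x_n$, one of $[n]$ and $[n-1]$ is admissible for each $\chi$. So $\V^\chi\supset\V_{\{1,2\}}$. A non-degenerate form has distinct zeros on each coordinate line. By \eqref{logs} and the Hermite--Lindemann theorem, $\mathcal W=\V^\chi\cap\Qb$ is therefore a proper subspace. Since $\mathcal U$ is open and of full measure, $P_n/H\in\mathcal U$ for a proportion of the forms that tends to $1$. Dividing $P_n$ by $H$ multiplies the values by non-zero rational numbers, so \eqref{link} completes the proof. \qed

\section{Examples}\label{s8}

{\bf Example 1:} For $n\ge3$ and $d\ge2$ let
$$P=x_1^d+\dots+x_n^d+x_1^{d-1}(x_2+\dots+x_n).$$
This form is aperiodic and has simple zeros on the line $\{2,3\}$. A linear factor would give an identity $g(at+b)=-g(t)-1$ with $g(t)=t^d+t$, and comparing coefficients shows that there is none. By Theorem \ref{T1}, the numbers $Z(P,x^\alpha;-N)$ are zero with density $1/2$ and transcendental with density $1/2$. Point 1 of Theorem \ref{T1} also applies to every power sum $\gamma_1x_1^d+\dots+\gamma_nx_n^d$ with $n\ge3$, $d\ge2$ and positive algebraic $\gamma_i$.

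\medskip\noindent{\bf Example 2:} The form $(x_1+x_2+x_3)^3+x_1x_2x_3$ has a single zero on each coordinate line. Its only possible linear factor is $x_1+x_2+x_3$, which does not divide it. By Corollary \ref{C1}, this irreducible cubic has algebraic values.

\medskip\noindent{\bf Example 3:} For $n\ge4$ let
$$P=\sum_{i=1}^{n-1}(x_i+2^ix_n)^2+4^nx_n^2.$$
Then {\it the value of $\sum_{m\in\N^n}P(m)^{-s}$ at $s=-N$ is transcendental for all but finitely many $N$.}

To see this, apply Proposition \ref{asy} with $Q=1$, $\chi=0$, $I=\{1,2\}$, $j=n$ and $2\delta=4^n$. If $n\notin F$, a saddle has level at most $1$. If $n\in F$, put $F'=F\setminus\{n\}$ and $b_F=4^n+\sum_{i\notin F}4^i<2\cdot4^n$. A saddle of frequency $\mu$ then satisfies
$$\frac1{P(x)}=\sum_{i\in F'}\mu_i^2+\frac1{b_F}\Bigl(\mu_n-\sum_{i\in F'}2^i\mu_i\Bigr)^2.$$
So the saddles of level at least $4^n$ are exactly those with $\mu=\pm e_n$. They are real and non-degenerate, and their levels $b_F$ are distinct for distinct $F$. For $\mu=e_n$ and $i\notin F$ we have $\theta_i=2^i/b_F$, and $0<\sum_{i\notin F}\theta_i<1/2$ unless $F=[n]$. Finally,
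$$2A_F=\Bigl(e^{2\pi\ii\sum_{i\notin F}\theta_i}+(-1)^n\Bigr)\prod_{i\notin F}\frac1{1-e^{2\pi\ii\theta_i}},$$
which is non-zero whenever $F$ is contained in a set of even cardinality. Thus these saddles form a good set, and \eqref{final} holds with $\kappa'=0$ for a $\lambda$ that kills $\Qb$.

\begin{thebibliography}{99}
\bibitem{AK} K. Aomoto and M. Kita, {\it Theory of Hypergeometric Functions}, Springer, 2011.
\bibitem{Ba} A. Baker, {\it Transcendental Number Theory}, Cambridge Univ. Press, 1975.
\bibitem{CN} P. Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des s\'eries de Dirichlet associ\'ees \`a un polyn\^ome I, {\it J. Number Theory} {\bf14} (1982), 32--64.
\bibitem{DH} E. Delabaere and C. J. Howls, Global asymptotics for multiple integrals with boundaries, {\it Duke Math. J.} {\bf112} (2002), 199--264.
\bibitem{EM} D. Essouabri and K. Matsumoto, Values of multiple zeta-functions with polynomial denominators at non-positive integers, arXiv:1908.09248.
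\bibitem{EMR} D. Essouabri, K. Matsumoto and S. Rutard, Values at non-positive integers of partially twisted multiple zeta-functions II, arXiv:2506.20150.
\bibitem{FP} E. Friedman and A. Pereira, Special values of Dirichlet series and zeta integrals, {\it Int. J. Number Theory} {\bf8} (2012), 697--714.
\bibitem{HM} A. Huber and S. M\"uller-Stach, {\it Periods and Nori Motives}, Springer, 2017.
\bibitem{Hu} J. Huh, The maximum likelihood degree of a very affine variety, {\it Compos. Math.} {\bf149} (2013), 1245--1266.
\bibitem{Ma} K. Mahler, \"Uber einen Satz von Mellin, {\it Math. Ann.} {\bf100} (1928), 384--398.
\bibitem{Me} C. Methfessel, On the zeros of recurrence sequences with non-constant coefficients, {\it Arch. Math.} {\bf74} (2000), 201--206.
\bibitem{OT} P. Orlik and H. Terao, The number of critical points of a product of powers of linear functions, {\it Invent. Math.} {\bf120} (1995), 1--14.
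\bibitem{Po} M. R. Powers, Lower bounds for densities of transcendental gamma-function derivatives, arXiv:2602.07985.
\bibitem{Sh} T. Shintani, On evaluation of zeta functions of totally real algebraic number fields at non-positive integers, {\it J. Fac. Sci. Univ. Tokyo Sect. IA} {\bf23} (1976), 393--417.
\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, {\it Acta Arith.} {\bf27} (1975), 199--245.
\bibitem{Xi} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
\end{thebibliography}
\end{document}
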